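\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cU{{\mathcal U}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fs{{\mathfrak s}}
\newcommand\End{\operatorname{End}}
\newcommand\cEnd{{\mathcal E}nd\,}
\newcommand\id{\operatorname{id}}
\newcommand\gr{\operatorname{gr}}
\newcommand\res{\operatorname{Res}}
\newcommand\tr{\operatorname{Tr}}

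\begin{document}

\title[Maximal rank of the Tschirnhausen map]{Maximal rank of the Tschirnhausen map\\ on Hurwitz schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deopurkar and Patel asked whether the map sending a covering of a
curve to its Tschirnhausen bundle dominates the moduli space of vector
bundles whenever the dimensions allow it. We prove that it does, in
every degree, over a general curve of any genus $g\geq 2$ and over
every elliptic curve. When the dimensions do not allow it, the map is
generically finite over a general curve. For an arbitrary base curve
we give an explicit bound for dominance, close to the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

The trace of a covering of smooth projective curves $\pi\colon Y\to X$
of degree $n$ splits $\pi_*\cO_Y$ as $\cO_X\oplus\cE$, and the dual of
$\cE$ is called the Tschirnhausen bundle of $\pi$. To decide which
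bundles arise in this way is a classical problem. In small degree it
can be approached through the structure theorems of R.~Miranda
(\cite{Mi}) and of G.~Casnati and T.~Ekedahl (\cite{CE}). For
$X={\mathbb P}^1$ it is the problem of the scrollar invariants (see
\cite{VV}).

Assume that $X$ has genus $g\geq 2$, and let $b>0$ be even. Let
$\cH_{n,b}(X)$ be the Hurwitz scheme of primitive coverings of degree
$n$ with $b$ simple branch points, and let $\cU_X(r,e)$ be the moduli
space of semistable bundles of rank $r$ and degree $e$. If the general
covering has a semistable Tschirnhausen bundle, one obtains a rational
map:
$$\tau\colon \cH_{n,b}(X)\,\dashrightarrow\,\cU_X(n-1,b/2)$$
between varieties of dimensions $b$ and $(n-1)^2(g-1)+1$. V.~Kanev
(\cite{Ka}) showed that $\tau$ is dominant for $n\leq5$ and $b$ large.
A.~Deopurkar and A.~Patel (\cite{DP}, Theorem~1.5) proved the same for
every $n$ and all sufficiently large $b$. Immediately after that
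statement they asked whether $\tau$ is dominant as soon as the
dimension of its source is at least that of its target. Later,
I.~Coskun, E.~Larson and I.~Vogt (\cite{CLV}) proved that the
Tschirnhausen bundle of a general covering is stable for every $b$ (see
also \cite{LL}). Their theorem does not give the dimension of the image
of $\tau$.

We answer the question of Deopurkar and Patel for a general curve $X$.
Our main result, Theorem~\ref{thm:main}, states that for all $n$, $b$
and $g\geq2$:
$$\dim \operatorname{Im}\tau\,=\,\min\big\{b,\ (n-1)^2(g-1)+1\big\}$$
Hence a general stable bundle of rank $n-1$ and degree $e$ on a general
curve is a Tschirnhausen bundle if and only if $2e>(n-1)^2(g-1)$
(Corollary~\ref{cor:realization}).

The differential of $\tau$ is governed by a vector bundle $\cM$ of rank
$(n-1)^2$ and degree $b$ (Proposition~\ref{prop:differential}). To
compute its cohomology we start, as in \cite{CLV}, from a cyclic
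\'etale covering of an elliptic curve and identify pairs of points in
its fibres. The new step is to let the resulting nodes collide in
groups of $n-2$, at different speeds. The limit of $\cM$ is then
filtered by direct images of line bundles whose degrees are almost
equal (Lemma~\ref{lem:graded}). This yields a sharp estimate over
elliptic curves (Theorem~\ref{thm:elliptic}), and the general case
follows by attaching elliptic tails.

In \S\ref{sec:arbitrary} we drop the assumption that $X$ is general. We
show that $\tau$ is dominant for every curve of genus $g\geq2$ when
$b\geq(n-1)^2(g+2)+g+2n$, and for every elliptic curve and every $b$.
We do not obtain the exact threshold for special curves of genus
$g\geq2$.

We work over $\C$, and we use analytic families and local coordinates
freely.

\section{The deformation bundle of a covering}

Fix $n\geq 2$ and set $m:=n-1$. A covering is primitive if it induces a
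surjection of fundamental groups. For a simply branched covering with
$b>0$ this means that the monodromy group is the symmetric group $S_n$.
The branch points are local coordinates on $\cH_{n,b}(X)$. We shall
need two known facts.
\begin{itemize}
\item For $g\geq1$ and $b>0$ even, $\cH_{n,b}(X)$ is non-empty and
irreducible (\cite{GK}, Theorem~9.2). Hence the space of all pairs
$(X,\pi)$ with given $g,n,b$ is irreducible.
\item For a general such pair the Tschirnhausen bundle is semistable if
$g=1$, and stable if $g\geq2$ (\cite{CLV}, Theorem~1.4).
\end{itemize}

\begin{defn}
Let $X$ be a connected projective curve with at most nodes. A finite
flat morphism $\pi\colon Y\to X$ of degree $n$ is called mild if it is
\'etale outside a finite set of smooth points of $X$ and if, over a
disc with coordinate $x$ centred at any of these points, it is the
disjoint union of $n-2$ trivial sheets and a double covering:
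$$w^2\,=\,f(x)\,,\qquad f(x)=x\ \text{ or }\ f(x)=x^2$$
The sum of the vanishing orders of the functions $f$ is denoted by $b$.
\end{defn}

The curve $Y$ need not be connected. We put $\cE:=\pi_*\cO_Y/\cO_X$,
which has rank $m$ and degree $-b/2$. Over each of the above discs let
$\iota$ be the involution $w\mapsto -w$, acting trivially on the other
sheets. Then $e:=\frac12(1-\iota)$ is a projector of rank one of $\cE$.

\begin{defn}
The deformation bundle of a mild covering is the sheaf $\cM$ that
coincides with $\cEnd\cE$ where $\pi$ is \'etale and is given over the
discs by:
$$\cM\,=\,\cEnd\cE\,+\,\cO_X\cdot\frac ef$$
\end{defn}

Since $e$ vanishes nowhere, $\cM$ is locally free of rank $m^2$ and
degree $b$. If $g$ is the arithmetic genus of $X$, then:
\begin{equation}\label{eq:chi}
\chi(\cM)\,=\,b-m^2(g-1)
\end{equation}
For the same reason, the formula defines a vector bundle in any family
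of coverings with local equations $w^2=f(x,t)$, and the fibres of that
bundle are the deformation bundles of the members.

\begin{rem}\label{rem:smoothing}
Every mild covering is the special member of such a family whose other
members are simply branched coverings of smooth curves. Indeed, one
replaces $w^2=x^2$ by $w^2=x^2-t$, and one replaces each node $uv=0$ of
$X$, near which the covering is trivial, by $uv=t$. Nothing changes
outside small neighbourhoods of these points. In particular, $X$ stays
fixed if it is smooth.
\end{rem}

\begin{prop}\label{prop:differential}
Let $\pi\in\cH_{n,b}(X)$. The Kodaira--Spencer map:
$$T_\pi\cH_{n,b}(X)\,\longrightarrow\,H^1(X,\cEnd\cE)$$
has kernel $H^0(\cM)/H^0(\cEnd\cE)$ and cokernel $H^1(\cM)$.
\end{prop}

\begin{proof}
Moving one branch point replaces $w^2=x$ by $w_t^2=x-t$. On an annulus
the two coverings are identified by $w_t=w\sqrt{1-t/x}$. Thus $\cE_t$
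is obtained by regluing $\cE$ along the annulus with the automorphism
$1+(\sqrt{1-t/x}-1)e$, whose derivative at $t=0$ is $-e/2x$. The
classes $e/x$ form a basis of $H^0(\cM/\cEnd\cE)$. Hence the
Kodaira--Spencer map is, up to a non-zero factor, the connecting
homomorphism of:
$$0\to\cEnd\cE\to\cM\to\cM/\cEnd\cE\to0$$
and the claim follows from the long exact sequence.
\end{proof}

\begin{lem}\label{lem:base}
If $X$ is elliptic and $\pi\in\cH_{n,2}(X)$ is general, then $\cE$ is
stable and $h^0(\cM)=2$.
\end{lem}

\begin{proof}
The bundle $\cE$ is semistable of degree $-1$, hence stable, and the
trace identifies $H^1(\cEnd\cE)$ with $H^1(\cO_X)$. The trace of $e/x$
is $1/x$, whose class in $H^1(\cO_X)$ is non-zero. Therefore
$H^1(\cM)=0$, and we conclude by (\ref{eq:chi}).
\end{proof}

We now fix notation for the fibres. Let
$W:=\C^{\Z/n}/\C(1,\dots,1)$, let $v_0,\dots,v_{n-1}\in W$ be the
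images of the standard vectors, and put $\fg:=\End W$. Near a point
where $\pi$ is \'etale, a numbering of the sheets by $\Z/n$ identifies
$\cM$ with $\fg\otimes\cO_X$. Define $T_{lj}\in\fg$ by:
$$T_{lj}(a_0,\dots,a_{n-1})\,:=\,(a_j-a_l)\,v_l$$
These operators span $\fg$ and, for every $j$, they satisfy:
\begin{equation}\label{eq:relation}
T_{jj}\,=\,0\,,\qquad \sum_{l}T_{lj}\,=\,-\id
\end{equation}
The projector attached to the transposition of the sheets $i$ and $j$
is $e_{ij}=-\frac12(T_{ij}+T_{ji})$. We denote by $\fs\subset\fg$ the
span of the $e_{ij}$. It is the space of endomorphisms that are
self-adjoint for the $S_n$-invariant quadratic form, so it does not
depend on the numbering.

\begin{lem}\label{lem:poles}
Let $\pi$ be a simply branched covering of a smooth curve, with $\cE$
stable and $h^0(\cM)\geq2$. Let $I\subset\fg$ be a subspace that does
not contain $\fs$. Then there are a section $\psi\in H^0(\cM)$, a
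non-branch point $p$ and a numbering of $\pi^{-1}(p)$ such that
$\psi(p)\notin I$.
\end{lem}

\begin{proof}
Choose $i,j$ with $e_{ij}\notin I$. As $h^0(\cEnd\cE)=1$, some section
$\psi$ of $\cM$ has the form $\gamma e/x+\psi_0$ near some branch
point, with $\gamma\in\C^*$ and $\psi_0$ a local section of $\cEnd\cE$.
On a sector at this point, number the sheets so that the two ramified
ones are $i$ and $j$. A frame of $\cE$ is obtained from a basis of $W$
by multiplying the vector $v_i-v_j$ by $\sqrt x$. Hence, as a
$\fg$-valued function, $\psi_0$ is $O(|x|^{-1/2})$. It follows that
$x\psi$ tends to $\gamma e_{ij}$, and any $p$ close to the branch point
will do.
\end{proof}

\section{Clusters of nodes}\label{sec:clusters}

In this section $n\geq3$. We compute a limit of the deformation bundle
when several nodes of $Y$ move into one fibre.

Consider a disc with coordinate $x$ over which the covering is trivial,
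with numbered sheets. For $1\leq l,i\leq n-1$, the operators
$U_{li}:=T_{li}-T_{l0}$ are the matrix units of the basis
$v_1,\dots,v_{n-1}$ of $W$. Fix $d$ with $1\leq d\leq n-1$. Let
$\fp_d\subset\fg$ be the stabilizer of the subspace
$\langle v_{d+1},\dots,v_{n-1}\rangle$. Let $\fq_d\subset\fp_d$ be the
span of:
$$U_{li}\quad(i\leq d<l)\,,\qquad U_{ii}\quad(i\leq d)$$
together with, when $d\geq2$, the $d$ operators:
$$V_i:=\sum_{l=i+1}^dU_{li}\quad(i<d)\,,\qquad V_d:=U_{d-1,d}$$

\begin{defn}
The cluster lattice of size $d$ is the following $\cO$-module of
meromorphic $\fg$-valued functions on the disc:
$$\begin{aligned}
\Lambda_d\,&:=\,x^{-1}\fq_d+\fp_d+x\,\fg\otimes\cO\qquad (d\geq2)\\
\Lambda_1\,&:=\,\C\,x^{-2}e_{01}+x^{-1}\fq_1+\fp_1+x\,\fg\otimes\cO
\end{aligned}$$
\end{defn}

Let $\rho\colon Y_0\to X$ be a mild covering of a smooth curve. Choose
distinct points $x_1,\dots,x_r$ over which $\rho$ is \'etale, a
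numbering of the sheets at each of them, and sizes $d_1,\dots,d_r$. We
denote by $\cN$ the vector bundle obtained from the deformation bundle
of $\rho$ on replacing $\fg\otimes\cO$ by $\Lambda_{d_a}$ near each
$x_a$.

\begin{prop}\label{prop:limit}
The bundle $\cN$ is the special member of a family of vector bundles on
$X$ whose other members are the deformation bundles of mild coverings.
These coverings are obtained from $\rho$ by identifying the sheet $0$
with each of the sheets $1,\dots,d_a$ at one point close to $x_a$, for
every $a$. In particular, $b$ increases by $2\sum d_a$.
\end{prop}

\begin{proof}
The question is local. Let $\xi_1,\dots,\xi_d$ be distinct points of
the disc, and identify the sheets $0$ and $i$ over $\xi_i$. Put
$u_i:=x-\xi_i$ for $i\leq d$, and $u_i:=1$ for $i>d$. Then the
$u_iv_i$, $1\leq i\leq n-1$, form a frame of $\cE$, and the
$(u_l/u_i)U_{li}$ form a frame of $\cEnd\cE$. Since
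$2e_{0i}=2U_{ii}+\sum_{l\neq i}U_{li}$, the module $\cM$ is generated
by this frame and the sections:
$$\alpha_i:=\frac{U_{ii}}{u_i}\,,\qquad
\beta_i:=\frac1{u_i^2}\Big(2U_{ii}+\sum_{l\neq
i}\frac{u_l}{u_l(\xi_i)}\,U_{li}\Big)\qquad(1\leq i\leq d)$$
In fact, modulo $\cEnd\cE$ these vanish away from $\xi_i$, and near
$\xi_i$ they equal $e_{0i}/u_i$ and $2e_{0i}/u_i^2$. For $d=1$ and
$\xi_1=0$ we get $\cM=\Lambda_1$, and there is no limit to take.

For $d\geq2$ set $\xi_i=\epsilon^i$ for $i<d$, and $\xi_d=0$. Multiply
$\beta_i$ by $\epsilon^i$ if $i<d$, and multiply $\beta_d$ by
$-\epsilon^{d-1}$. All the generators are now holomorphic sections of
$(u_1\cdots u_d)^{-2}\fg\otimes\cO$ in the variables $(x,\epsilon)$. At
$\epsilon=0$ the $\alpha_i$ and the rescaled $\beta_i$ become
$U_{ii}/x$ and $V_i/x$, so the generators span $\Lambda_d$. These $2d$
elements are linearly independent modulo the module generated by the
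$(u_l/u_i)U_{li}$. Therefore the quotient of
$(u_1\cdots u_d)^{-2}\fg\otimes\cO$ by the span of the generators has
constant length as $\epsilon$ varies. It is thus flat over the
$\epsilon$-disc, and the span is the required family.
\end{proof}

For the rest of this section assume that $n\geq4$. By
(\ref{eq:relation}), a basis of $\fg$ is given by $\id$ and the
$T_{lj}$ with $l\neq j,j-2$. We arrange it in \emph{levels}: $\id$ has
level $-1$, $T_{j-1,j}$ has level $0$, and $T_{j+c,j}$ has level $c$
for $1\leq c\leq n-3$. Let $F_c$ be the span of the elements of level
at most $c$. The filtration:
$$\C\id=F_{-1}\subset F_0\subset\dots\subset F_{n-3}=\fg$$
is invariant under the cyclic permutation of the sheets. For $c\geq0$
we write $t_{c,j}\in F_c/F_{c-1}$ for the class of the basis element of
level $c$ with second index $j$. The \emph{leading term} of an element
of $F_c\setminus F_{c-1}$ is its class in $F_c/F_{c-1}$. The filtration
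induces one on $\Lambda_d$, with graded pieces $\gr_c\Lambda_d$. Below,
$[P]$ stands for $1$ if the assertion $P$ is true and for $0$
otherwise.

\begin{lem}\label{lem:graded}
For $0\leq c\leq n-3$ there are integers $\mu_{c,j}\geq-1$, depending
on $d$, such that:
$$\gr_c\Lambda_d\,=\,\bigoplus_{j\in\Z/n}x^{-\mu_{c,j}}\,\cO\, t_{c,j}$$
and $\mu_{c,j}\leq1$ if $d\geq2$. Put $\mu_c:=\sum_j\mu_{c,j}$. Then:
\begin{enumerate}
\item For $2\leq d\leq n-2$ one has $\mu_c=[c<d]+[c\geq n-2-d]$. For
$d=1$ one has $\mu_c=[c=1]+[c=n-3]$. In both cases
$\gr_{-1}\Lambda_d=\cO\id$ and $\mu_{0,d+1}=-1$.
\item For $d\leq n-3$, the polar parts of the $F_0$-valued sections of
$\Lambda_d$ are spanned by $T_{01}/x$ and $T_{d-1,d}/x$. For $d=n-2$
one must add $(\id+T_{n-1,0})/x$.
\item For $d=n-2$ one has $\mu_c=2$ for all $c$, and $\mu_{c,j}$ is
negative exactly when $j=n-1$.
\item For $d=n-1$ one has $\mu_{c,j}\geq0$, $\mu_c\geq2$ and
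$\gr_{-1}\Lambda_d=x^{-1}\cO\id$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to find the leading terms of $\fp_d$, of $\fq_d$ and, for
$d=1$, of $e_{01}$. Indices are taken in $\{0,\dots,n-1\}$.

Let $d\leq n-2$. The space $\fp_d$ has codimension $d(n-1-d)$. It
contains $\id$, and it contains $T_{lj}$ unless $l\leq d<j$. By
(\ref{eq:relation}) it also contains $\sum_{l\leq d}T_{lj}$, whose
leading term is $T_{dj}$ when $j\geq d+3$. The remaining basis elements
are:
\begin{equation}\label{eq:missing}
T_{d,d+1}\,,\qquad T_{lj}\quad\big(l<d<j,\ (l,j)\neq(d-1,d+1)\big)
\end{equation}
There are $d(n-1-d)$ of them. Hence the graded space of $\fp_d$ is
spanned by the basis elements not listed in (\ref{eq:missing}). Each
listed element gives an exponent $\mu_{c,j}=-1$.

Now let $2\leq d\leq n-2$. The space $\fq_d$ contains
$T_{l0}=-U_{ll}$ for $1\leq l\leq d$, and $T_{lj}-T_{lj'}$ for
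$j,j'\leq d<l$. By (\ref{eq:relation}), it then contains
$\sum_{l\leq d}T_{lj}=-\id-\sum_{l>d}T_{lj}$ for every $j\leq d$. Using
the $V_i$ as well, we find the following elements of $\fq_d$:
{\small
$$\begin{array}{lllll}
 &\text{element}&\text{range}&\text{leading term}&\text{level}\\[3pt]
\text{(i)}&T_{l0}&1\leq l\leq \min\{d,n-3\}&T_{l0}&l\\[2pt]
\text{(ii)}&T_{lj}-T_{ld}&j<d<l,\ l-j\leq n-3&T_{lj}&l-j\\[2pt]
\text{(iii)}&T_{n-1,d}-T_{n-1,0}&&T_{n-1,d}&n-1-d\\[2pt]
\text{(iv)}&\id+T_{n-1,0}+\sum_{l=d+1}^{n-2}T_{ld}&&T_{n-2,d}&n-2-d\\[2pt]
\text{(v)}&\sum_{l=j+1}^dT_{lj}&1\leq j<d&T_{dj}&d-j\\[2pt]
\text{(vi)}&T_{01},\ T_{d-1,d}&&T_{01},\ T_{d-1,d}&0
\end{array}$$}%
When $d=n-2$, the leading term in (iv) is to be read as $T_{n-1,0}$.
All these leading terms are distinct.

Let us count them, level by level, and subtract the number of elements
of (\ref{eq:missing}). For $c=0$ the result is $2+[d=n-2]-1$. For
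$c\geq1$, let $J$ be the set of integers $j$ with $d<j+c<n$. Line (ii)
contributes the number of points of $J$ in $\{0,\dots,d-1\}$. The
elements of level $c$ in (\ref{eq:missing}) are the $T_{l,l+n-c}$ with
$0\leq l<d<l+n-c<n$. Writing $l=d-j$, we see that they correspond to
the points of $J$ in $\{1,\dots,d\}$. The difference is
$[c>d]-[c<n-d]$. Adding line (i) gives $[c\geq n-d]$, and adding (iii)
and (iv) gives $[c\geq n-2-d]$. Line (v) contributes $[c<d]$. We thus
obtain the numbers in (1). Their sum is $2d$, which equals
$\dim\fq_d-\operatorname{codim}\fp_d$, so the table is a basis of
$\fq_d$. Assertions (1), (2) and (3) follow for these values of $d$.

For $d=1$, a basis of $\fq_1$ is formed by $T_{01}$ and the
$T_{l0}-T_{l1}$ with $1\leq l\leq n-2$. The leading terms are
$t_{0,1}$, the $t_{l,0}$ with $1\leq l\leq n-3$, and
$-t_{n-3,0}-t_{n-3,1}$. The leading term of $e_{01}$ is a multiple of
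$t_{1,0}$. Since (\ref{eq:missing}) has one element in each level, (1)
and (2) hold.

For $d=n-1$ we have $\fp_d=\fg$. A basis of $\fq_d$ is formed by $\id$,
the $T_{l0}$ with $l\neq0,n-2$, the elements (v) with
$2\leq j\leq n-2$, and the elements (vi). This gives (4).
\end{proof}

Suppose now that $\rho\colon Y_0\to X$ is an \'etale principal
$\Z/n$-covering, connected or not, and let $\sigma$ generate its group.
A point $y\in Y_0$ numbers the sheets near $\rho(y)$, the sheet $j$
being the one through $\sigma^jy$. A cluster with this numbering is
said to be \emph{centred at $y$}. Since the $F_c$ are invariant under
the monodromy of $\rho$, the lemma has the following consequence.

\begin{cor}\label{cor:filtration}
Let $\cN$ be defined by clusters of sizes $d_a$ centred at points
$y_a\in Y_0$. Then $\cN$ has a filtration by subbundles
$\cF_{-1}\subset\cF_0\subset\dots\subset\cF_{n-3}=\cN$ with:
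$$\cF_{-1}\,=\,\cO_X\Big(\sum_{d_a=n-1}x_a\Big)\,,\qquad
\cF_c/\cF_{c-1}\,=\,\rho_*\cL_c$$
where $\cL_c:=\cO_{Y_0}\big(\sum_{a,j}\mu_{c,j}(d_a)\,\sigma^jy_a\big)$
has degree $\sum_a\mu_c(d_a)$.
\end{cor}

\section{Coverings of elliptic curves}

For an even integer $b\geq0$ we put:
$$k(b)\,:=\,\max\{0,\ b-m^2+1\}$$
Note that $m^2-1=n(n-2)$.

\begin{thm}\label{thm:elliptic}
Let $X$ be an elliptic curve, let $n\geq3$ and let $b\geq0$ be even.
There are a simply branched covering of $X$ of degree $n$ with $b$
branch points, and a non-branch point $p$, such that:
\begin{enumerate}
\item $h^0(\cM(-p))\leq k(b)$;
\item if equality holds in (1), the image $I_p$ of the evaluation map
$H^0(\cM)\to\cM|_p=\fg$ does not contain $\fs$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $k=k(b)$. Let $\cM_\fs\subset\cM$ be the subsheaf of sections
whose value at $p$ lies in $\fs$. Conditions (1) and (2) together are
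equivalent to:
$$h^0(\cM(-p))\leq k\,,\qquad h^0(\cM_\fs)<k+\dim\fs$$
These inequalities are open conditions. By
Proposition~\ref{prop:limit} and Remark~\ref{rem:smoothing}, it is
enough to verify (1) and (2) for a bundle $\cN$ of degree $b$ and a
point $p$ different from the $x_a$.

Let $\rho\colon Y_0\to X$ be a connected cyclic \'etale covering of
degree $n$. For $b=0$ we take $\rho$ itself. Its deformation bundle is
a sum of line bundles of degree zero, so (1) holds. The space $I_p$ is
the centralizer of the cyclic permutation, which does not contain
$e_{01}$.

Next let $n=3$. For $b=2$ take the covering of Lemma~\ref{lem:base}.
Then $H^0(\cM)$ is spanned by $\id$ and a section with a polar part
$\gamma e/x$, $\gamma\neq0$. These are independent at a general point
$p$, and $\dim I_p=2<\dim\fs$. For $b\geq4$, add
$s=\lfloor b/4\rfloor$ clusters of size $2$ to one of the two preceding
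coverings. Here $\Lambda_2=x^{-1}\fg\otimes\cO$, so $\cN$ contains
$(\cEnd\cE)(x_1+\dots+x_s)$, and $\cEnd\cE$ is semistable of degree
zero. For general $p$ we get $H^1(\cN(-p))=0$, whence
$h^0(\cN(-p))=b-4<k$.

From now on $n\geq4$ and $b>0$. Write $b/2=s(n-2)+d$ with
$0\leq d<n-2$. Let $\cN$ be defined by $s$ clusters of size $n-2$,
centred at $y_1,\dots,y_s\in Y_0$, and, if $d>0$, one cluster of size
$d$, centred at $y_{s+1}$. The points $y_a$ are general. We denote by
$d_1$ the size of the cluster at $y_1$ and put:
$$\cL'\,:=\,\cL_0\big(-\rho^*x_1+\sigma^{d_1+1}y_1\big)$$
Recall that $Y_0$ is an elliptic curve and $\sigma$ is a translation.
Translating $y_1$ by $t$ changes the class of $\cL_c(-\rho^*x_1)$ by
$(\mu_c(d_1)-n)t$, and that of $\cL'$ by $(\mu_0(d_1)+1-n)t$. Since
$\mu_c(d_1)\leq2$ and $n\geq4$, all these classes move with $y_1$. The
rest of the argument has three steps.

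\smallskip
\emph{Step 1: for $q$ general in $X$, and also for $q=x_1$, one has:}
\begin{equation}\label{eq:bound}
h^0(\cN(-q))\,\leq\,\sum_{c=0}^{n-3}h^0(\cL_c(-\rho^*q))\,=\,k
\end{equation}
The inequality follows from Corollary~\ref{cor:filtration}, because
$\cF_{-1}=\cO_X$. By Lemma~\ref{lem:graded}, the degrees of the $\cL_c$
add up to $b$ and differ by at most one. The only exception is $n=4$,
$d=1$, where they are $2s$ and $2s+2$. In every case they are either
all $\leq n$ or all $\geq n$. Those $\cL_c(-\rho^*q)$ that have degree
zero are non-trivial, as their classes move with $q$ or with $y_1$.
Hence the sum in (\ref{eq:bound}) equals $\max\{0,b-n(n-2)\}=k$.

\smallskip
\emph{Step 2: if $H^0(\cL')\neq0$, then some element of
$H^0(\cL')\subset H^0(\cL_0)$ does not lift to $H^0(\cF_0)$.}

Since the class of $\cL'$ is general, the hypothesis implies
$\deg\cL'\geq1$. Thus $2s+1\geq\deg\cL_0\geq n\geq4$, so that $s\geq2$
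and $d_1=n-2$.

A section of $\cF_0$ is a pair $(\lambda,\varphi)$ of rational
functions on $X$ and $Y_0$. Locally it reads
$\lambda\id+\sum_j\varphi_jT_{j-1,j}$, where $\varphi_j$ is the
restriction of $\varphi$ to the sheet $j$, and its image in
$H^0(\cL_0)$ is $\varphi$. Let $\omega$ denote a non-zero holomorphic
differential on $X$, as well as its pull-back. By
Lemma~\ref{lem:graded}(2), the poles of $\lambda$ lie among
$x_1,\dots,x_s$, and $\res_{x_a}\lambda\omega=\res_{y_a}\varphi\omega$
for $a\leq s$. If $\varphi\in H^0(\cL')$, then $\varphi$ is regular at
$y_1$. By the residue theorem, such a $\varphi$ can lift only if:
$$R(\varphi)\,:=\,\sum_{a=2}^s\res_{y_a}\varphi\,\omega\,=\,0$$

We claim that $R$ is non-zero on $H^0(\cL')$. This is an open condition
on the points $y_a$, because $h^0(\cL')$ is constant. For
$2\leq a\leq s$, the cluster at $y_a$ contributes:
$$y_a+\sigma y_a+\sigma^{-2}y_a-\sigma^{-1}y_a$$
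to the divisor defining $\cL'$, and these four points are distinct.
Moreover, $\cL'$ has at most one base point, and that point moves with
$y_1$. If $s=2$, we may therefore assume that $y_2$ is not a base
point, and then $R\neq0$.

If $s\geq3$, take $y_2=\sigma y_3+t$ with $t$ small, and choose $y_1$
so that $\sigma y_3$ is not a base point for $t=0$. There is a
holomorphic family of sections $\varphi_t$ which, in a coordinate $z$
centred at $\sigma y_3$, reads:
$$\varphi_t\,=\,\frac{h(z,t)}{z(z-t)}\,,\qquad h(0,0)\neq0$$
The residue at $y_2$ is unbounded as $t\to0$. The residues at
$y_3,\dots,y_s$ stay bounded, since no other pole approaches these
points. Hence $R(\varphi_t)\neq0$ for small $t\neq0$, which proves the
claim.

\smallskip
\emph{Step 3: conclusion.} By Step~1, condition (1) holds for all $p$
in a dense open set. Suppose that (2) fails at all such $p$. Then
$h^0(\cN(-p))=k$ and $\fs\subset I_p$ for general $p$. By
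semicontinuity and (\ref{eq:bound}) we also have $h^0(\cN(-x_1))=k$.
The evaluation map $H^0(\cN)\otimes\cO_X\to\cN$ therefore has constant
rank near $x_1$. Its image is a subbundle there, so it contains every
local section of $\cN$ that takes values in $\fs$.

Apply this to $x(T_{d_1,d_1+1}+T_{d_1+1,d_1})$. Since
$T_{d_1+1,d_1}\in\fp_{d_1}$, we obtain $\psi\in H^0(\cN)$ with:
$$\psi\,\equiv\,x\,T_{d_1,d_1+1}\pmod{x\Lambda_{d_1}}$$
Equality in (\ref{eq:bound}) for $q=x_1$ forces both of the maps:
$$H^0(\cN(-x_1))\to H^0\big((\cN/\cF_0)(-x_1)\big)\,,\quad
H^0(\cF_0(-x_1))\to H^0(\cL_0(-\rho^*x_1))$$
to be surjective. The image of $\psi$ in $\cN/\cF_0$ vanishes at $x_1$,
because $T_{d_1,d_1+1}\in F_0$. By the first surjection we may thus
assume that $\psi\in H^0(\cF_0)$. As $\mu_{0,d_1+1}=-1$, the image of
$\psi$ in $H^0(\cL_0)$ belongs to $H^0(\cL')$ but not to
$H^0(\cL_0(-\rho^*x_1))$. The latter space has codimension at most one
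in the former. By the second surjection, $H^0(\cL')$ is non-zero and
all its elements lift to $\cF_0$. This contradicts Step~2.
\end{proof}

\section{The rank of the Tschirnhausen map}

\begin{thm}\label{thm:cohomology}
Let $g\geq2$ and $n\geq2$, and let $b>0$ be even. For a general curve
$X$ of genus $g$ and a general $\pi\in\cH_{n,b}(X)$ one has:
$$h^0(\cM)\,=\,\max\{1,\ b-m^2(g-1)\}$$
\end{thm}

\begin{proof}
For $n=2$ the bundle $\cM$ is the line bundle of the branch divisor,
which is a general effective divisor of degree $b$, and the formula is
classical. Let $n\geq3$.

Let $h(g,b)$ be the minimum of $h^0(\cM)$ over all pairs $(X,\pi)$. It
is attained on a dense open set of pairs. The section $\id$ and formula
(\ref{eq:chi}) show that $h(g,b)$ is at least the stated value. We
prove the opposite inequality by induction on $g$, starting from
$h(1,2)=2$ (Lemma~\ref{lem:base}).

Write $b=b'+b''$, with $b'\geq2$ and $b''\geq0$ even, and with $b'=2$
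if $g=2$. We claim that:
\begin{equation}\label{eq:gluing}
h(g,b)\,\leq\,h(g-1,b')+k(b'')
\end{equation}
and that the inequality is strict if $h(g-1,b')\geq2$.

Take a general pair $(X',\pi')$ with invariants $g-1$ and $b'$. Its
Tschirnhausen bundle is stable. Take an elliptic curve $X''$, with a
covering $\pi''$ and a point $p$ given by Theorem~\ref{thm:elliptic}
for $b''$. Attach $p$ to a non-branch point $p'\in X'$, and identify
the fibres over these points by means of numberings. The result is a
mild covering of a nodal curve of genus $g$. It deforms to simply
branched coverings of smooth curves (Remark~\ref{rem:smoothing}), and
these are primitive because $\pi'$ has monodromy $S_n$. By
semicontinuity:
$$h(g,b)\,\leq\,h^0(X'',\cM''(-p))+
\dim\{\psi\in H^0(X',\cM')\mid\psi(p')\in I_p\}$$
This gives (\ref{eq:gluing}), with strict inequality if the first
summand is less than $k(b'')$. Otherwise $\fs\not\subset I_p$. If
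$h(g-1,b')\geq2$, Lemma~\ref{lem:poles} then allows us to choose $p'$
and the numbering so that the second summand is less than $h(g-1,b')$.
The claim is proved.

Put $t:=m^2(g-2)$, so that $h(g-1,b')=\max\{1,b'-t\}$. We must show
that $h(g,b)\leq\max\{1,b-t-m^2\}$. There are four cases.
\begin{itemize}
\item If $b\leq t$, take $b'=b$. Then $h(g,b)\leq1$.
\item If $t$ is even and $b\geq t+2$, take $b'=t+2$. The strict
inequality gives $h(g,b)\leq1+k(b-t-2)=\max\{1,b-t-m^2\}$.
\item If $t$ is odd and $t<b\leq t+m^2$, take $b'=t+1$. Then
$k(b'')=0$ and $h(g,b)\leq1$.
\item If $t$ is odd and $b>t+m^2$, then $m$ is odd and
$b\geq t+m^2+2$. Take $b'=t+3$. The strict inequality gives
$h(g,b)\leq2+k(b-t-3)=b-t-m^2$.
\end{itemize}
For $g=2$ only the second case occurs, and there $b'=2$ as required.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a general curve of genus $g\geq2$, let $n\geq2$ and let
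$b>0$ be even. The Tschirnhausen map:
$$\tau\colon\cH_{n,b}(X)\,\dashrightarrow\,\cU_X(n-1,b/2)$$
is dominant if $b\geq(n-1)^2(g-1)+1$, and it is generically finite onto
its image if $b\leq(n-1)^2(g-1)+1$.
\end{thm}

\begin{proof}
At a general point $\cE$ is stable, and the differential of $\tau$ is
identified with the Kodaira--Spencer map. By
Theorem~\ref{thm:cohomology} and (\ref{eq:chi}), we have $H^1(\cM)=0$
in the first case and $H^0(\cM)=\C\id$ in the second. By
Proposition~\ref{prop:differential}, the differential is surjective in
the first case and injective in the second.
\end{proof}

\begin{cor}\label{cor:realization}
On a general curve of genus $g\geq2$, a general stable bundle of rank
$n-1$ and degree $e$ is the Tschirnhausen bundle of a smooth covering
if and only if $2e>(n-1)^2(g-1)$. In that case the corresponding
coverings form a family of dimension $2e-(n-1)^2(g-1)-1$ in
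$\cH_{n,2e}(X)$.
\end{cor}

\begin{proof}
Smooth coverings whose Tschirnhausen bundle has degree $e$ have at most
$2e$ branch points, so they depend on at most $2e$ parameters. This
proves that the inequality is necessary. The rest follows from
Theorem~\ref{thm:main}.
\end{proof}

\section{Arbitrary base curves}\label{sec:arbitrary}

The clusters of \S\ref{sec:clusters} can be placed on any curve.
Applied to the trivial covering, they make Theorem~1.5 of \cite{DP}
effective.

\begin{thm}\label{thm:effective}
Let $X$ be any smooth curve of genus $g\geq2$, and let $b$ be an even
integer with:
$$b\,\geq\,(n-1)^2(g+2)+g+2n$$
Then the general covering in $\cH_{n,b}(X)$ has a stable Tschirnhausen
bundle, and $\tau$ is dominant.
\end{thm}

\begin{proof}
It suffices to find one covering in $\cH_{n,b}(X)$ with $H^1(\cM)=0$.
Indeed, by Proposition~\ref{prop:differential} every small deformation
of its Tschirnhausen bundle then comes from a covering, and every
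bundle on $X$ deforms to a stable one (\cite{NR}, Proposition~2.6). The
case $n=2$ is clear.

For $n\geq3$ we construct a bundle $\cN$ of degree $b$ with
$H^1(\cN)=0$ from the trivial covering $Y_0=X\times\Z/n$. The clusters
lie over general points, and at least one of them has size $n-1$. The
coverings given by Proposition~\ref{prop:limit} and
Remark~\ref{rem:smoothing} are then primitive, since their monodromy
contains the transpositions of one sheet with all the others. We shall
use the fact that $\cO_X(\sum\nu_ax_a)$ is a general line bundle of its
degree when the $x_a$ are general and at least $g$ of the $\nu_a$ are
non-zero. Such a bundle has no $H^1$ if its degree is at least $g-1$.

For $n=3$, take $\lfloor b/4\rfloor\geq g$ clusters of size $2$ and, if
necessary, one of size $1$ over a point $x_0$. Then $\cN$ contains
$\fg\otimes\cO_X(x_1+\dots+x_g-x_0)$, and hence $H^1(\cN)=0$.

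Let $n\geq4$. Each $\rho_*\cL_c$ is a sum of $n$ line bundles on $X$.
Call a \emph{round} a set of $n$ clusters of the same size, one centred
on each component of $Y_0$. By Lemma~\ref{lem:graded}, a round of size
$n-2$ or $n-1$ adds to each of these line bundles a divisor of degree
at least $2$, supported on at least two points. Put
$q:=\lceil(g+1)/2\rceil$ and $q_1:=\lceil g/n\rceil\leq q$. The
hypothesis implies:
$$b/2\,\geq\,n(n-2)q+nq_1$$
We can therefore distribute the $b/2$ nodes into:
\begin{itemize}
\item $q_1$ rounds of size $n-1$;
\item at least $q-q_1$ rounds of size $n-2$;
\item fewer than $n$ further clusters of size $n-2$, centred on
distinct components;
\item at most one cluster of size less than $n-2$.
\end{itemize}
By Lemma~\ref{lem:graded}, each of the last two items lowers the degree
of any of the line bundles by at most one. Hence all of them are
general of degree at least $2q-2\geq g-1$. Finally, $\cF_{-1}$ is the
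line bundle of $nq_1\geq g$ general points. So $H^1(\cN)=0$ by
Corollary~\ref{cor:filtration}.
\end{proof}

On an elliptic curve the moduli space has dimension $\gcd(n-1,b/2)$,
which is less than $b$. The question of \cite{DP} is then whether
$\tau$ is always dominant.

\begin{prop}\label{prop:genusone}
For every elliptic curve $X$, every $n\geq2$ and every even $b>0$, the
map $\tau$ is dominant.
\end{prop}

\begin{proof}
Let $\rho\colon Y'\to X$ be a connected cyclic \'etale covering of
degree $m$, with generator $\sigma$. Let $D=\sum y_a$ consist of $b/2$
points of $Y'$ in distinct fibres, and attach a copy of $X$ to $Y'$
along $D$. This is a mild covering with $\cE=\rho_*\cO(-D)$, and its
smoothings are primitive. It suffices to prove that $H^1(\cM)=0$ for a
suitable $D$.

By Serre duality, $H^1(\cM)^*$ consists of the endomorphisms $\Phi$ of
$\cE$ such that $\tr(\Phi e)$ vanishes to order two under each node.
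Write $\Phi=\sum_{c\in\Z/m}\varphi_c\,(\sigma^c)^*$, where
$\varphi_c\in H^0(\cO(\sigma^{-c}D-D))$. Near $y_a$ one has:
$$2\tr(\Phi e)\,=\,2\varphi_0+\sum_{c\neq0}\varphi_c$$
Here $\varphi_0$ is constant and the other $\varphi_c$ vanish on $D$,
so $\varphi_0=0$. Put $r:=\gcd(m,b/2)$ and $\theta:=\sigma^{m/r}$. The
translations $\sigma^c$ that preserve the class of $D$ are the powers
of $\theta$. For $1\leq c<r$ let $f_c$ be a function with divisor
$D-\theta^{-c}D$. We have to show that the matrix of derivatives
$(f_c'(y_a))$ has rank $r-1$.

Fix a point $y\in Y'$, take $y_a=\theta^ay+\xi_a$ with
$\xi_a=\epsilon^{a+1}$ for $0\leq a<r$, and leave the other points of
$D$ general. Reading indices modulo $r$, we have:
$$f_c'(y_a)\,=\,\frac{h_{a,c}(\epsilon)}{\xi_a-\xi_{a+c}}$$
where $h_{a,c}$ is holomorphic and $h_{a,c}(0)\neq0$. As
$\epsilon\to0$, the product $\xi_af_c'(y_a)$ has a finite limit, which
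is non-zero exactly when $a+c\leq r-1$. The rows $0\leq a\leq r-2$ of
the limit thus form an invertible triangular matrix.
\end{proof}

\section{Final Remarks}

For fixed $g\geq2$ and $n$, Theorem~\ref{thm:effective} covers all but
finitely many values of $b$. Consequently there is a single dense
Zariski open subset of the moduli space of curves over which
Theorem~\ref{thm:main} holds for all $b$ at once.

For curves outside that subset, our arguments do not decide whether
$\tau$ is dominant in the range:
$$(n-1)^2(g-1)\,<\,b\,<\,(n-1)^2(g+2)+g+2n$$
Corollary~\ref{cor:filtration} still applies to a connected cyclic
covering of such a curve, and the degrees of the $\cL_c$ are still
almost equal. What is missing is control of the cohomology of these
particular line bundles, and of the connecting map to $H^1(\cO_X)$,
when $Y_0$ has higher genus.

When $n$ and $g$ are even, the number $b=(n-1)^2(g-1)+1$ is even, and
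by Theorem~\ref{thm:main} a general bundle on a general curve is the
Tschirnhausen bundle of a finite, non-zero number of coverings. We do
not know this number for general $n$.

\begin{thebibliography}{CLV}

\bibitem[CE]{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic
varieties I. A general structure theorem, covers of degree $3,4$ and
Enriques surfaces}, J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem[CLV]{CLV} I.~Coskun, E.~Larson and I.~Vogt, \emph{Stability of
Tschirnhausen bundles}, Int. Math. Res. Not. (2024); arXiv:2207.07257.

\bibitem[DP]{DP} A.~Deopurkar and A.~Patel, \emph{Vector bundles and
finite covers}, Forum Math. Sigma \textbf{10} (2022); arXiv:1608.01711.

\bibitem[GK]{GK} D.~Gabai and W.~H.~Kazez, \emph{The classification of
maps of surfaces}, Invent. Math. \textbf{90} (1987), 219--242.

\bibitem[Ka]{Ka} V.~Kanev, \emph{Unirationality of Hurwitz spaces of
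coverings of degree $\leq5$}, Int. Math. Res. Not. (2013);
arXiv:1106.1006.

\bibitem[LL]{LL} A.~Landesman and D.~Litt, \emph{Geometric local
systems on very general curves and isomonodromy}, J. Amer. Math. Soc.
\textbf{37} (2024), 683--729.

\bibitem[Mi]{Mi} R.~Miranda, \emph{Triple covers in algebraic
geometry}, Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem[NR]{NR} M.~S.~Narasimhan and S.~Ramanan, \emph{Deformations of
the moduli space of vector bundles over an algebraic curve}, Ann. of
Math. \textbf{101} (1975), 391--417.

\bibitem[VV]{VV} R.~Vakil and S.~Vemulapalli, \emph{Tschirnhausen
bundles of covers of the projective line}, arXiv:2410.22531.

\end{thebibliography}

\end{document}
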